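# Surjectivity of the developing map for closed affine manifolds with parallel volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a closed affine manifold with parallel volume. We prove that its developing map is onto $\mathbb R^d$ unless the holonomy has, virtually, an infinite discrete image in a semisimple quotient of its Zariski closure. No Kleinian hypothesis is made. In particular, if the holonomy is virtually solvable, then the developing map is surjective, and $M$ is complete as soon as one point has finitely many preimages. We also prove surjectivity for strongly irreducible linear holonomy, except when it is discrete of virtual cohomological dimension at least $d$.

## 1. Introduction

An affine structure on a connected $d$-manifold $M$ determines a local diffeomorphism $\operatorname{dev}:\widetilde M\to\mathbb R^d$, equivariant under a representation $\operatorname{hol}:\pi_1(M)\to\operatorname{Aff}(\mathbb R^d)$. The structure is *complete* if $\operatorname{dev}$ is a diffeomorphism. It has *parallel volume* if the linear part of the holonomy lies in $\mathrm{SL}_d(\mathbb R)$. Markus conjectured that, for closed $M$, parallel volume implies completeness. This was proved for abelian holonomy by Smillie [Sm], for nilpotent holonomy by Fried, Goldman and Hirsch [FGH], and for solvable holonomy of bounded rank by Goldman and Hirsch [GH]. Fried [Fr] treated distal linear holonomy, and Carrière [Ca] linear holonomy of discompacity one.

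Completeness amounts to two statements: $\operatorname{dev}$ is a covering onto its image, and this image is $\mathbb R^d$. Recent work concerns *Kleinian* manifolds $\Gamma\backslash\Omega$, with $\Omega\subset\mathbb R^d$ a domain, for which the first statement holds by assumption. After results of Tholozan [Th] and Jo–Kim [JK], Diaf, Galiay and Hanounah proved that $\Omega=\mathbb R^d$ for flat metrics of signature $(2,2)$ [DGH1]. They then obtained the same conclusion for virtually solvable holonomy, and for linear holonomy in a semisimple group of rank one [DGH2]. Their proofs use the properness of the action on $\Omega$. Here we study the second statement without any such assumption.

**Surjectivity problem.** Let $M$ be a closed affine manifold with parallel volume. Is $\operatorname{dev}(\widetilde M)=\mathbb R^d$?

A positive answer for a class of holonomy groups implies the Kleinian Markus conjecture for that class. In general, it follows from [GH] that the complement of the developing image is either empty or Zariski dense.

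### 1.1. Main results

Let $\Gamma=\operatorname{hol}(\pi_1(M))$ and let $L(\Gamma)$ be its linear part. Let $G$ be the identity component of the Zariski closure of $L(\Gamma)$. After passing to a finite cover we have $L(\Gamma)\subset G$, so $\Gamma$ maps to the semisimple group $G/\operatorname{Rad}(G)$.

**Theorem A.** *Let $M$ be a closed affine manifold with parallel volume. If the image of $\Gamma$ in $G/\operatorname{Rad}(G)$ is dense, then the developing map is surjective.*

The hypothesis is automatic when $G/\operatorname{Rad}(G)$ is compact, since compact linear groups are algebraic. So it holds when $\Gamma$ is virtually solvable, and when $L(\Gamma)$ lies in a minimal parabolic subgroup of a semisimple group. There is no restriction on the radical or on the representation. The identity component of the closure of the image is always normal. Hence the hypothesis fails only if $\Gamma$ has an infinite discrete image in a quotient of $G/\operatorname{Rad}(G)$.

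Our second theorem addresses this remaining case. If $G$ is reductive, write $\mathbb R^d=V_1\oplus V_0$, where $V_0$ is the space of $G$-fixed vectors and $V_1$ is its invariant complement. If $V_1\ne0$, let $e$ be the least dimension of an irreducible summand of $V_1$.

**Theorem B.** *Let $M$ be a closed affine manifold with parallel volume. Assume that $G$ is reductive, that $V_1\neq0$, and that one of the following holds:*

1. *$G$ acts irreducibly on $V_1$;*
2. *$G$ is simple and noncompact.*

*If $L(\Gamma)$ is not discrete, or has virtual cohomological dimension less than $e$, then the developing map is surjective. In particular, it is surjective whenever $e$ exceeds the dimension of the symmetric space of $G$.*

**Corollary C.** *Under the hypotheses of Theorem A or of Theorem B, the following are equivalent:*

1. *$M$ is complete;*
2. *$\operatorname{dev}$ is a covering onto its image;*
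3. *some point of $\mathbb R^d$ has a finite, possibly empty, preimage under $\operatorname{dev}$.*

This contains the Kleinian theorem for solvable holonomy [DGH2, Theorem A]. It applies, for instance, to closed flat pseudo-Riemannian manifolds of any signature with virtually solvable holonomy.

The next corollary concerns the rank-one case of Markus' conjecture, which [DGH2] attributes to Kapovich.

**Corollary D.** *A closed affine manifold has surjective developing map if its linear holonomy is*

1. *contained in the image of any representation of $\mathrm{SO}_0(2,1)$ or $\mathrm{SO}_0(3,1)$; or*
2. *a Zariski dense subgroup of the image of any representation of a connected simple group of real rank one that is not locally isomorphic to $\mathrm{SL}_2(\mathbb R)$; or*
3. *a Zariski dense subgroup of the adjoint group of a real simple Lie algebra.*

These results do not prove completeness without condition (2) or (3) of Corollary C. In particular, they do not settle completeness in signature $(2,2)$ outside the Kleinian setting. Nor do they solve the surjectivity problem in full. For example, discrete Zariski dense subgroups of $\mathrm{SL}_d(\mathbb R)$ of virtual cohomological dimension at least $d$ are not covered.

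### 1.2. Strategy of the proof

Suppose that the set $\Lambda=\mathbb R^d\setminus\operatorname{dev}(\widetilde M)$ is nonempty. We construct an invariant measure carried by $\Lambda$ and regard it as a closed current. Its cohomology class vanishes on $M$, because $M$ develops away from $\Lambda$. On the other hand, we show by averaging that this class is a positive multiple of the volume class. This contradicts $\operatorname{vol}(M)>0$.

For Theorem A, the closure $D$ of $\Gamma$ is cocompact in a connected group $S$ acting transitively on $\mathbb R^d$. This is a variant of the syndetic hull of Fried and Goldman [FG]. The space $D\backslash S$ is a solvmanifold, so the measure exists by amenability. The averaging step is a version of Mostow's theorem on the cohomology of solvmanifolds [Mo].

For Theorem B, we show that $D$ contains a cocompact group of translations of $V_1$. The measure then comes from rigidity theorems for affine actions on tori [BQ, HLL].

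Using invariant measures as cycles goes back to Hirsch–Thurston [HT] and Sullivan [Su]. Dynamics on the quotient of a syndetic hull appears in [DGH2], where Poincaré recurrence is played against properness. Hamilton, Karshon and Yoshida [HKY] showed, by intersection theory in a torus bundle, that the volume of a closed integral-integral affine manifold equals its number of integral points. Proposition 5.4 below is in the same spirit.

### 1.3. Organization of the paper

Section 2 fixes notation and states the results we quote. Section 3 constructs the hull. Theorems A and B are proved in Sections 4 and 5, and the corollaries in Section 6. The appendix proves the cohomological statement used in Section 4.

## 2. Preliminaries on affine geometry

### 2.1. Notation

Throughout, $V=\mathbb R^d$, and $M$ is a closed connected affine manifold with parallel volume form $\operatorname{vol}$. We write $\pi=\pi_1(M)$ and denote by $D$ the closure of $\Gamma$ in $\operatorname{Aff}(V)$. The set $\Lambda=V\setminus\operatorname{dev}(\widetilde M)$ is closed and $\Gamma$-invariant, hence $D$-invariant. Lie algebras are denoted by the corresponding gothic letters.

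Finite covers change neither $\operatorname{dev}$ nor the hypotheses of our theorems. We therefore assume that:

- the Zariski closure of $\Gamma$ is Zariski connected;
- $\Gamma$ lies in its topological identity component $H$;
- $L(\Gamma)$ is torsion-free, which is possible by Selberg's lemma.

Then $H$ preserves $\operatorname{vol}$, $L(H)=G$, and $H/\operatorname{Rad}(H)=G/\operatorname{Rad}(G)$.

### 2.2. Algebraic constraints

Write $H=R\ltimes U$, with $U$ the unipotent radical and $R$ reductive. By complete reducibility, $R$ fixes a point $o\in V$.

**Theorem 2.1** (Goldman–Hirsch [GH]). *The Zariski closure of the holonomy of a closed affine manifold with parallel volume acts transitively on $V$.*

Thus $H$ is transitive, and so is $U$, since $R$ fixes $o$. The Lie algebra of $D$ is $\operatorname{Ad}(\Gamma)$-invariant. By Zariski density, the identity component $D^\circ$ is normal in $H$.

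We use two classical facts from [Ra, Theorems 8.24, 2.1 and 2.3].

**Theorem 2.2** (Auslander). *Let $B$ be a closed connected solvable normal subgroup of a Lie group $Q$. Let $C\le Q$ be a closed subgroup with $C^\circ$ solvable. Then the closure of the image of $C$ in $Q/B$ has solvable identity component.*

**Theorem 2.3** (Malcev). *A closed Zariski dense subgroup of a unipotent real algebraic group is cocompact.*

### 2.3. Affine actions on tori

**Theorem 2.4.** *Let $\Delta$ be a finitely generated group of affine transformations of $\mathbb R^n/\mathbb Z^n$, $n\ge2$, with linear parts in $\mathrm{SL}_n(\mathbb Z)$. Assume that the Zariski closure of its linear part is Zariski connected, and either irreducible on $\mathbb R^n$ or simple and noncompact. Then every nonempty closed $\Delta$-invariant set carries a $\Delta$-invariant probability measure.*

Indeed, let $\mu$ be a symmetric finitely supported probability measure generating $\Delta$. In the irreducible case, He, Lakrec and Lindenstrauss prove that every point $x$ either has a finite orbit or is such that $\mu^{*k}*\delta_x$ converges to Haar measure [HLL, Theorem 1.2]. In the simple case, Benoist and Quint prove that every ergodic $\mu$-stationary probability measure is $\Delta$-invariant [BQ, Corollary 1.3], and every nonempty compact invariant set carries such a measure.

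## 3. A transitive syndetic hull

In Sections 3 and 4 we assume that $\Gamma$ has dense image in $H/\operatorname{Rad}(H)$.

Let $R_s=[R,R]$ and let $K$ be a maximal compact subgroup of $R_s$. Write the connected center of $R$ as $Z_c\times Z_s$, with $Z_c$ a compact torus and $Z_s$ a vector group. Then $K'=KZ_c$ is a maximal compact subgroup of $H$.

Let $P$ be the term at which the derived series of $H$ stabilizes. It is a closed connected normal subgroup containing $R_s$, and $H/P$ is solvable.

**Proposition 3.1.** *There are closed connected normal subgroups of $H$,*
$$S=N_0\supset N_1=[H,H]\supset N_2\supset\dots\supset N_m=P,$$
*with the following properties:*

1. *$P\subset D\subset S$, and $D\backslash S$ is compact;*
2. *each $N_j/N_{j+1}$ is abelian, and each $DN_j$ is closed;*
3. *$S$ contains $K'$ and acts transitively on $V$.*

We first check that $D$ contains $P$.

**Lemma 3.2.** *We have $P\subset D^\circ$.*

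*Proof.* The group $D/D^\circ$ is discrete in $Q=H/D^\circ$. The semisimple group $Q/\operatorname{Rad}(Q)$ is a quotient of $H/\operatorname{Rad}(H)$, so $D$ has dense image in it. By Theorem 2.2, $Q/\operatorname{Rad}(Q)$ is solvable, hence trivial. Thus $Q$ is solvable, and the perfect group $P$ has trivial image in $Q$. ∎

*Proof of Proposition 3.1.* For $j\ge1$, put $N_{j+1}=[N_1,N_j]P$. The derived group of a connected solvable algebraic group is unipotent. So $N_1/P$ is unipotent, and $N_m=P$ for some $m$.

For $j\geq1$, the closed subgroup $(D\cap N_j)/P$ of $N_j/P$ contains the image of the $j$-th term of the lower central series of $[\Gamma,\Gamma]$. It is therefore Zariski dense, and cocompact by Theorem 2.3. In particular, $DN_j$ is closed.

The connected abelian Lie group $H/N_1$ has the form $T_c\times\mathbb R^a$, with $T_c$ a compact torus. Let $E\subset\mathbb R^a$ be the span of the projection of $D$, and let $S$ be the preimage of $T_c\times E$. Then $DN_1$ is cocompact in $S$, and $D$ is cocompact in $DN_1$. Moreover $K'\subset S$. It remains to prove transitivity.

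The quotient $H/RN_1$ is a vector group, in which the image of $\Gamma$ is Zariski dense. The image of $S$ is a linear subspace containing the image of $\Gamma$, so it is everything. Hence $H=SRN_1=SR$, and $S\cdot o=H\cdot o=V$. ∎

## 4. Proof of Theorem A

Let $Y=D\backslash S$. The group $S$ acts on this compact manifold on the right. The normal subgroup $P\subset D$ acts trivially, so the action factors through the solvable group $S/P$. In particular, $Y$ has an $S$-invariant probability measure $\mu_Y$, which is smooth because the action is transitive.

### 4.1. Invariant forms

Let $\mathcal A^*$ be the complex of $D$-invariant differential forms on $S/K$. Since $K\subset P$ acts trivially on $Y$, a left-invariant coframe of $S$ gives an identification
$$\mathcal A^*=C^\infty(Y)\otimes\big(\textstyle\bigwedge^*(\mathfrak s/\mathfrak k)^*\big)^K.$$
This is the relative Lie algebra complex of $(\mathfrak s,\mathfrak k)$ with coefficients in $C^\infty(Y)$.

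Integrating the coefficients of $\omega\in\mathcal A^*$ against $\mu_Y$ gives an $S$-invariant form $\bar\omega$, the *mean* of $\omega$. Taking means commutes with the exterior derivative, because $\mu_Y$ is invariant. The following statement is proved in the appendix.

**Proposition 4.1.** *If $\omega\in\mathcal A^*$ is closed, then $\omega-\bar\omega$ is exact in $\mathcal A^*$.*

### 4.2. The cycle defined by $M$

Let $p:S/K\to V$ be the map $sK\mapsto s\cdot o$. Let $\kappa$ be the projection of $H$ onto the compact torus $H/R_sZ_sU$, and let $\alpha$ be an invariant volume form on this torus. Since $\kappa$ is trivial on $K$, we may define
$$\Theta=p^*\operatorname{vol}\wedge\,\kappa^*\alpha .$$
This is a closed $S$-invariant form on $S/K$, of degree $n=d+\dim Z_c$.

**Lemma 4.2.** *There are a linear form $I:\mathcal A^n\to\mathbb R$ and a compact set $Y_M\subset Y$ such that:*

1. *$I$ vanishes on $d\mathcal A^{n-1}$ and on forms whose coefficients vanish on $Y_M$;*
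2. *$I(\Theta)\neq0$;*
3. *if $Ds\in Y_M$, then $s\cdot o\in\operatorname{dev}(\widetilde M)$.*

*Proof.* The stabilizer $S_o$ is connected, since $S$ is connected and $V$ is simply connected. It contains $K'$ as a maximal compact subgroup, so $S/K'\to V$ has contractible fibers. The pullback of this bundle by $\operatorname{dev}$ descends to $M$, where it has a smooth section. In other words, $\operatorname{dev}$ lifts to a smooth equivariant map $f:\widetilde M\to S/K'$.

Now pull back the principal torus bundle $S/K\to S/K'$ by $f$. We obtain a torus bundle $\widetilde B\to\widetilde M$ and an equivariant map $\Phi:\widetilde B\to S/K$. The quotient $B=\pi\backslash\widetilde B$ is a closed orientable $n$-manifold. For $\omega\in\mathcal A^n$, the form $\Phi^*\omega$ descends to $B$, and we set
$$I(\omega)=\int_B\Phi^*\omega .$$
Let $Y_M$ be the image of $B$ under the induced map to $D\backslash S/K=Y$.

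Property (1) follows from Stokes' theorem and the definition of $Y_M$. The map $p\circ\Phi$ is the bundle projection followed by $\operatorname{dev}$, which gives (3). Finally, $\kappa\circ\Phi$ restricts to a finite covering on each torus fiber. So $\Phi^*\Theta$ vanishes nowhere, which gives (2). ∎

### 4.3. End of the proof

*Proof of Theorem A.* Suppose that $\Lambda\neq\varnothing$, and let
$$\Lambda_Y=\{Ds\in Y: s\cdot o\in\Lambda\}.$$
This set is compact, nonempty and $S_o$-invariant, and it is disjoint from $Y_M$. The group $S_o$ acts on it through a solvable group. Hence $\Lambda_Y$ carries an $S_o$-invariant probability measure $\nu$. Using $\mu_Y$, we regard $\nu$ as a generalized function on $Y$, of mean one.

We claim that the current $\nu\Theta$ is closed. Choose a basis $(X_i)$ of $\mathfrak s$ extending a basis of $\mathfrak s_o$, with dual basis $(\theta^i)$. On $S$ we have
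$$d(\nu\Theta)=\sum_i (X_i\nu)\,\theta^i\wedge\Theta .$$
If $X_i\in\mathfrak s_o$, then $X_i\nu=0$, since $\nu$ and $\mu_Y$ are both $S_o$-invariant. The remaining $\theta^i$ span the annihilator of $\mathfrak s_o$, and $p^*\operatorname{vol}$ is a multiple of their product. So $\theta^i\wedge\Theta=0$ for these indices. This proves the claim.

Next we smooth this current. Let $C$ be the identity component of the centralizer of $R_s$ in $S$. We have
$$\mathfrak s=\mathfrak c\oplus[\mathfrak r_s,\mathfrak s]\qquad\text{and}\qquad[\mathfrak r_s,\mathfrak s]\subset\mathfrak p .$$
Hence $S=PC$, and $C$ acts transitively on $Y$. It also acts on $S/K$ by right translations $r_c$, which commute with the left action of $S$.

Choose $\varphi\in C_c^\infty(C)$ of integral one, supported near the identity, and put
$$\omega=\int_C\varphi(c)\,r_c^*(\nu\Theta)\,dc .$$
Since $C$ is transitive on $Y$, the coefficients of $\omega$ are smooth. Thus $\omega$ is a closed element of $\mathcal A^n$. If the support of $\varphi$ is small enough, these coefficients vanish on $Y_M$, so $I(\omega)=0$.

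On the other hand, $\nu$ has mean one, so
$$\bar\omega=\int_C\varphi(c)\,r_c^*\Theta\,dc .$$
As $C$ is connected, Cartan's formula shows that each $r_c^*\Theta$ is cohomologous to $\Theta$ in $\mathcal A^*$. Proposition 4.1 now gives
$$I(\omega)=I(\bar\omega)=I(\Theta)\ne0,$$
a contradiction. ∎

## 5. Proof of Theorem B

We now work under the hypotheses of Theorem B. Since $G$ is reductive, $U$ consists of translations. Since $U$ is transitive, it is the full translation group $V$.

The affine action of $\Gamma$ is the product of its actions on $V_1$ and on $V_0$. It acts on $V_0$ by translations, through a homomorphism $\tau:\Gamma\to V_0$. The image of $\tau$ spans $V_0$, by Theorem 2.1. In both cases of the theorem, $G$ has determinant one on every invariant subspace.

### 5.1. Translations in the closure of the holonomy

Let $T=D\cap V_1$ be the group of translations of $V_1$ that belong to $D$.

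**Proposition 5.1.** *The group $T$ is cocompact in $V_1$.*

*Proof.* The span $W$ of $T$ is $G$-invariant. Suppose that $W\ne V_1$, and choose a $G$-invariant decomposition $V=V'\oplus V''$, with $V''=W\oplus V_0$. Then $\dim V'\ge e$, and $V'$ has no nonzero fixed vector. We show that $L(\Gamma)$ is discrete, of cohomological dimension at least $e$, contrary to the hypothesis.

*Step 1: $D^\circ$ consists of translations.* Otherwise, the linear part of $\mathfrak d$ is a nonzero ideal $\mathfrak g_1$ of $\mathfrak g$. The vectors of $V_1$ killed by $\mathfrak g_1$ form a $G$-invariant subspace, which is zero in both cases of the theorem. Hence $\mathfrak g_1V=V_1$. Since $\mathfrak d$ is an ideal of $\mathfrak h$, it contains $[\mathfrak d,V]=V_1$. This contradicts $W\neq V_1$.

*Step 2: $L(\Gamma)$ is discrete.* By Step 1 and Theorem 2.2, the identity component $G_1$ of the closure of $L(\Gamma)$ is solvable. It is normal in $G$ by Zariski density, hence central.

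Suppose that $G_1$ is nontrivial. Then we are in case (1), and there is $\delta\in\Gamma$ with $L(\delta)\in G_1\setminus\{1\}$. By Schur's lemma, $L(\delta)-1$ is invertible on $V_1$. So $\delta$ has a unique fixed point in $V/V''$. For every $\gamma\in\Gamma$, the commutator $[\delta,\gamma]$ is a translation of $V_1$, so it lies in $W$. Therefore $\Gamma$ commutes with $\delta$ on $V/V''$, and fixes its fixed point. This contradicts Theorem 2.1.

*Step 3: the cohomological dimension.* If $t\in\Gamma$ is a translation, then $(g-1)t\in T$ for all $g\in L(\Gamma)$. The $V'$-component of $t$ is therefore $G$-fixed, hence zero. So the affine action of $\Gamma$ on $V'$ factors through $L(\Gamma)$.

The discrete torsion-free group $L(\Gamma)$ acts freely and properly on the symmetric space $X$ of $G$. Since $X$ and $V'$ are contractible, there are smooth equivariant maps
$$\widetilde M\xrightarrow{\ a\ }X\xrightarrow{\ b\ }V'.$$
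Write $\operatorname{dev}=(\operatorname{dev}',\operatorname{dev}'')$ and $\operatorname{vol}=\operatorname{vol}'\wedge\operatorname{vol}''$. The straight-line homotopy from $\operatorname{dev}'$ to $b\circ a$ is equivariant, so
$$\operatorname{vol}(M)=\int_M a^*b^*\operatorname{vol}'\wedge(\operatorname{dev}'')^*\operatorname{vol}'' .$$
Thus the closed form $b^*\operatorname{vol}'$ is not exact on the aspherical manifold $L(\Gamma)\backslash X$. It follows that $\operatorname{cd}L(\Gamma)\ge\dim V'\ge e$. ∎

The identity component $T^\circ$ is a $G$-invariant subspace of $V_1$. Choose an invariant complement $V_2$. Then $T\cap V_2$ is a lattice in $V_2$, and
$$V/T=\mathbb T\times V_0,\qquad \mathbb T=V_2/(T\cap V_2).$$
The group $\Gamma$ acts affinely on this quotient. As $T\subset D$, the set $\Lambda$ is the preimage of a closed invariant subset $\Lambda'$ of $\mathbb T\times V_0$.

### 5.2. An invariant measure

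**Proposition 5.2.** *If $\Lambda'$ is nonempty, it carries a nonzero $\Gamma$-invariant Radon measure.*

We first treat the subgroup $\Gamma'=\ker\tau$, which preserves each slice $\mathbb T\times\{z\}$.

**Lemma 5.3.** *Every nonempty closed $\Gamma'$-invariant subset of $\mathbb T$ carries a $\Gamma'$-invariant probability measure.*

*Proof.* We may assume that $\dim\mathbb T>0$.

We claim that $G$ is semisimple. Only case (1) needs an argument. There $V_2=V_1$, and $L(\Gamma)$ preserves a lattice in $V_1$, so $G$ is defined over $\mathbb Q$. Its center is compact, by Schur's lemma and the determinant condition. The image of $L(\Gamma)$ in the abelianization of $G$ thus lies in an arithmetic subgroup of a compact torus, and is finite. By Zariski density this abelianization is trivial, which proves the claim.

Since $\Gamma'$ contains $[\Gamma,\Gamma]$, the group $L(\Gamma')$ is Zariski dense in $G$. It contains a finitely generated Zariski dense subgroup [Ti, Theorem 3]. So Theorem 2.4 applies to every sufficiently large finitely generated subgroup of $\Gamma'$. The corresponding compact sets of invariant probability measures have the finite intersection property. Any measure in their intersection is $\Gamma'$-invariant. ∎

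*Proof of Proposition 5.2.* By Lemma 5.3, there is a $\Gamma'$-invariant probability measure on some slice of $\Lambda'$. Choose a subgroup $A\subset\tau(\Gamma)$ that is a lattice in $V_0$, and put $\Gamma''=\tau^{-1}(A)$. Summing the translates of this measure over $\Gamma''/\Gamma'$ gives a $\Gamma''$-invariant Radon measure on $\Lambda'$.

Consider all $\Gamma''$-invariant Radon measures on $\Lambda'$ whose projection to $V_0$ has mass one per fundamental domain of $A$. They form a nonempty convex set, which is compact in the vague topology. The abelian group $\Gamma/\Gamma''$ acts on this set. The Markov–Kakutani theorem provides a fixed point. ∎

### 5.3. Invariant measures and the volume class

**Proposition 5.4.** *The support of every nonzero $\Gamma$-invariant Radon measure $\nu$ on $\mathbb T\times V_0$ meets the projection of $\operatorname{dev}(\widetilde M)$.*

*Proof.* Consider the flat bundle
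$$E=\pi\backslash(\widetilde M\times\mathbb T\times V_0)\longrightarrow M .$$
The developing map defines a section $\sigma$ of $E$. Let $k=\dim\mathbb T+\dim V_0$. An invariant measure on $\mathbb T\times V_0$ is a current of top degree, so it pulls back to a closed current of degree $k$ on $E$. We claim that
$$[\nu]=c\,[\operatorname{vol}_{\mathbb T}\wedge\operatorname{vol}_{V_0}]\quad\text{in }H^k(E;\mathbb R),\ \text{for some }c>0 .\tag{5.1}$$

The action of $\Gamma$ normalizes the translations of $\mathbb T$. Averaging over these translations is therefore well defined on currents on $E$, and commutes with $d$.

The currents of average zero form an acyclic complex. To see this, work first over an open subset of $M$ on which the flat bundle is trivial. Let $(X_i)$ be a basis of constant vector fields on $\mathbb T$, and put $h=\sum_i\iota_{X_i}\mathcal L_{X_i}$. Then
$$dh+hd=\sum_i\mathcal L_{X_i}^2 .$$
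On currents of average zero, this operator is inverted by convolution with the Green kernel of $\mathbb T$. This proves acyclicity over such open sets. The Mayer–Vietoris argument, applied to a finite cover of $M$, gives it on $E$.

So $\nu$ is cohomologous to its average $\operatorname{vol}_{\mathbb T}\wedge\,\nu_0$, where $\nu_0$ is a nonzero $\tau(\Gamma)$-invariant measure on $V_0$. Let $A\subset\tau(\Gamma)$ be a lattice in $V_0$. Hodge theory on the flat torus $V_0/A$ gives
$$\nu_0=c\operatorname{vol}_{V_0}+d\beta,\qquad c>0 .$$
The Green operator commutes with translations, so the current $\beta$ may be chosen $\tau(\Gamma)$-invariant. This proves (5.1).

Suppose that $\sigma(M)$ misses the support of $\nu$. The class $[\nu]$ vanishes on the complement of this support, so $\sigma^*[\nu]=0$. By (5.1), the form $\sigma^*(\operatorname{vol}_{\mathbb T}\wedge\operatorname{vol}_{V_0})$ is exact on $M$. The volume form of the summand $T^\circ$ of $V=T^\circ\oplus V_2\oplus V_0$ defines a parallel, hence closed, form on $M$. The product of these two forms is a nonzero multiple of $\operatorname{vol}$, and it is exact. This is impossible on a closed manifold. ∎

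*Proof of Theorem B.* If $\Lambda$ were nonempty, Proposition 5.2 would give an invariant measure supported in $\Lambda'$, contradicting Proposition 5.4. The last assertion follows because a discrete subgroup of $G$ has virtual cohomological dimension at most $\dim X$. ∎

## 6. Proofs of the corollaries

*Proof of Corollary C.* Clearly (1) implies (2) and (3). Since $\operatorname{dev}$ is onto the simply connected space $V$, (2) implies (1).

Assume (3). By surjectivity, there is $y\in V$ whose fiber $F$ is finite and nonempty. Let $C\subset V$ be compact. As $\operatorname{dev}$ is open and surjective, $C\subset\operatorname{dev}(\widetilde C)$ for some compact set $\widetilde C\subset\widetilde M$. If $\operatorname{hol}(g)y\in C$, then $gF$ meets $\widetilde C$, which happens for only finitely many $g\in\pi$. Thus the orbit map
$$\pi\to V,\qquad g\mapsto\operatorname{hol}(g)y$$
is proper. In particular, $\operatorname{hol}$ has finite kernel, and $\Gamma=D$ is discrete.

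In the setting of Theorem A, write $S=\Gamma C_0$ with $C_0$ compact. If $\gamma c$ fixes $y$, with $\gamma\in\Gamma$ and $c\in C_0$, then $\gamma^{-1}y\in C_0y$. This leaves finitely many possibilities for $\gamma$, so the stabilizer $S_y$ is compact. Hence $\pi$ acts properly on $V=S/S_y$. Since $\pi$ acts cocompactly on $\widetilde M$, the equivariant map $\operatorname{dev}$ is proper. A proper local diffeomorphism is a covering, so $M$ is complete.

In the setting of Theorem B, the group $\Gamma'$ preserves $y+V_1$ and contains $T$, which acts cocompactly on this subspace. Properness of the orbit map forces $\Gamma'/T$ to be finite. Then $L(\Gamma)$ has finite commutator subgroup, so $G$ is abelian, and the previous case applies. ∎

*Proof of Corollary D.* In all three cases the linear holonomy lies in a connected semisimple group, so $M$ has parallel volume.

(1) If $G/\operatorname{Rad}(G)$ is compact, apply Theorem A. Otherwise $G$ is the image of a conjugate of $\mathrm{SO}_0(2,1)$, or of $\mathrm{SO}_0(3,1)$. Nontrivial irreducible real representations of these groups have dimension at least $3$ and $4$, while their symmetric spaces have dimension $2$ and $3$. So Theorem B applies.

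(2) If the representation is trivial, apply Theorem A. Otherwise, compare the following dimensions and apply Theorem B.

| Lie algebra | smallest nontrivial real representation | symmetric space |
|---|---|---|
| $\mathfrak{so}(n,1)$, $n\ge3$ | $n+1$ | $n$ |
| $\mathfrak{su}(n,1)$, $n\ge2$ | $2n+2$ | $2n$ |
| $\mathfrak{sp}(n,1)$, $n\ge2$ | $4n+4$ | $4n$ |
| $\mathfrak f_{4(-20)}$ | $26$ | $16$ |

(3) The adjoint representation is irreducible, and $\dim\mathfrak g>\dim X$. So Theorem B applies. ∎

## 7. Appendix: cohomology of the hull

We prove Proposition 4.1, adapting Mostow's argument [Mo] to the groups of Proposition 3.1. We use complex coefficients.

Let $\mathcal F_j=C^\infty(DN_j\backslash S)$, so that $\mathcal F_0=\mathbb C$ and $\mathcal F_m=C^\infty(Y)$. The fibers of
$$DN_{j+1}\backslash S\longrightarrow DN_j\backslash S$$
are compact orbits of the connected abelian group $N_j/N_{j+1}$, hence tori. Averaging over them commutes with the action of $S$. This gives a decomposition of $\mathfrak s$-modules $\mathcal F_{j+1}=\mathcal F_j\oplus\mathcal E_j$, where $\mathcal E_j$ consists of the functions with zero average on each fiber.

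The functions of mean zero on $Y$ form the sum of the $\mathcal E_j$. So it suffices to prove the following lemma.

**Lemma 7.1.** *For $0\le j<m$, we have $H^*(\mathfrak s,\mathfrak k;\mathcal E_j)=0$.*

*Proof.* Put $\mathfrak a=\mathfrak n_j/\mathfrak n_{j+1}$ and $F=H^*(\mathfrak n_{j+1},\mathfrak k;\mathbb C)$. The ideal $\mathfrak n_{j+1}$ contains $\mathfrak k$ and acts trivially on $\mathcal E_j$. The Hochschild–Serre spectral sequence [BW, I.6] converges to $H^*(\mathfrak s,\mathfrak k;\mathcal E_j)$, with second page
$$H^*(\mathfrak s/\mathfrak n_{j+1};F\otimes\mathcal E_j).$$
A second such spectral sequence, for the abelian ideal $\mathfrak a$, reduces the problem to the vanishing of $H^*(\mathfrak a;F\otimes\mathcal E_j)$. Triangularizing the finite-dimensional module $F$, we are left to show that
$$H^*(\mathfrak a;\mathbb C_\ell\otimes\mathcal E_j)=0\tag{7.1}$$
for each weight $\ell$ of $\mathfrak a$ on $F$.

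We first describe these weights. The action on $F$ is induced by the adjoint action of the centralizer of $\mathfrak r_s$ in $\mathfrak h$. This centralizer is the semidirect product of the center of $\mathfrak r$ with a subalgebra of $\mathfrak u$. Its weights vanish on the latter, and come from algebraic characters of the connected center of $R$. That center is isogenous to $H/[H,H]U$. Consequently, there are an integer $q\ge1$ and an algebraic character $\lambda$ of $H$ such that $q\ell$ is the restriction of $d\lambda$. In particular, $\ell=0$ if $j\ge1$.

Choose a basis $(X_i)$ of $\mathfrak a$, and consider the commuting operators on $\mathcal E_j$
$$Y_i=X_i+\ell(X_i),\qquad Y_i^*=-X_i+\overline{\ell(X_i)} .$$
The differential of the complex in (7.1) is $d=\sum_i\theta^i\wedge Y_i$, where $(\theta^i)$ is the dual basis. For $h=\sum_i\iota_{X_i}Y_i^*$, we have
$$dh+hd=\sum_iY_iY_i^*=:\square .$$
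It remains to see that $\square$ is invertible on $\mathcal E_j$.

If $j\ge1$, then $\square=-\sum_iX_i^2$ is a smooth family of flat Laplacians on the fibers of a torus bundle. Its kernel on each fiber consists of the constants. The fiberwise Green operator preserves smoothness and inverts $\square$ on $\mathcal E_j$.

If $j=0$, expand in Fourier series on the torus $DN_1\backslash S$. The modes in $\mathcal E_0$ are the nontrivial unitary characters $\chi$ of $S$ that are trivial on $DN_1$. The operator $\square$ multiplies $\chi$ by $|d\chi+\ell|^2$.

Suppose that this number vanishes. Then $\chi^q\lambda=1$ on $S$, so $\lambda$ is trivial on $\Gamma$. By Zariski density, $\lambda$ is trivial on $H$. Hence $d\chi=0$, a contradiction.

Since the $d\chi$ form a discrete set, the eigenvalues of $\square$ are bounded away from zero. So $\square$ is invertible on smooth functions of mean zero. This proves (7.1), the lemma, and Proposition 4.1. ∎
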